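# Online Ramsey Games with Irrational Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of the random graph process are shown one at a time to a player who must color each of them red or blue on arrival. Each color has a finite list of forbidden subgraphs. We construct two such lists for which the typical duration of the game under optimal play is $n^{\alpha+o(1)}$, where $\alpha$ is a quadratic irrational. The online Ramsey density of this game is irrational as well, and the infimum defining it is not attained. This is in contrast with the rationality theorem of Mütze, Rast and Spöhel for online vertex colorings.

## 1 Introduction

Fix two finite lists of graphs $\mathcal R$ and $\mathcal B$. The edges of $K_n$ are revealed in a uniformly random order, and a player called Painter colors each of them red or blue before she sees the next one. She loses once there is a red copy of a graph in $\mathcal R$ or a blue copy of a graph in $\mathcal B$. The game has *threshold exponent* $\alpha$ if, for every $\delta>0$, some strategy a.a.s. survives $n^{\alpha-\delta}$ rounds and every strategy a.a.s. loses within $n^{\alpha+\delta}$ rounds.

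Most earlier work concerns one graph $F$ that is forbidden in every color. Friedgut, Kohayakawa, Rödl, Ruciński and Tetali [4] found the exponent $4/3$ for the triangle. Marciniszyn, Spöhel and Steger [6, 7] determined the two-color threshold for a class of graphs containing all cliques and cycles. Noever [9] extended this to any number of colors for the $2$-balanced members of the class. All these exponents are rational, as is that of the offline problem [11].

Belfrage, Mütze and Spöhel [1] approached general graphs through a deterministic game. Here a second player, Builder, chooses the edges, subject to the *density restriction* that every subgraph $J$ of the board satisfies $e_J\le d\,v_J$. The infimum of all $d$ for which Builder wins is the *online Ramsey density*.

**Theorem 1.1 ([1, Lemma 7]).** *If Builder wins on a finite board under density restriction $d$, then for $N\gg n^{2-1/d}$ every strategy a.a.s. loses the random game within $N$ rounds.*

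The cited lemma shows that the random process reproduces a final position of any given strategy of Builder, so it applies to lists. In the analogous game where vertices are colored, the picture is complete.

**Theorem 1.2 ([8]).** *For every graph $F$ with an edge and every $r\ge2$, the online vertex-Ramsey density $m_1^*(F,r)$ is a computable rational number, and the infimum defining it is attained. The online vertex-coloring problem in $G_{n,p}$ has threshold $p=n^{-1/m_1^*(F,r)}$.*

It is noted in [8] that such statements are not known for edge colorings. We show that for the edge game with lists, rationality and attainment both fail.

**Theorem 1.3.** *There are finite lists $\mathcal R,\mathcal B$, with $|\mathcal B|=3$, and an irrational number $w\in\mathbb Q(\sqrt6)$ such that*

1. *the random game has threshold exponent $2-1/w$;*
2. *Builder wins the deterministic game if and only if $d>w$.*

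In particular, no single strategy of Builder yields the correct exponent, and no finite family of subgraphs of the random graph accounts for it. We know of no earlier online Ramsey game with an irrational exponent. Our construction does use different lists in the two colors. Whether the exponent can be irrational when one graph is forbidden in all colors remains open, as does Question 11 of [1].

The idea is to make Builder play along chains of gadgets whose densities follow an irrational rotation. The lists force the colors of certain edges to agree along such a chain. If $d>w$, Builder obtains opposite colors at the two ends of a long chain for free, and he locates a disagreement by binary search. The costs of his queries form a geometric series, and the construction gives him exactly its sum to spend. If $d\le w$, starting the search also has a positive cost. This cost can be made arbitrarily small, but it always exceeds the tail of the series that he saves.

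We use several known ideas. The function $\nu$ below is that of Shelah and Spencer [12], and Lemma 1.4 is the usual self-similarity of a quadratic rotation. Theorem 1.5 is in the spirit of the pebble game of Dymond and Tompa [2] and the Prover–Delayer games of Pudlák and Impagliazzo [10]. Builder's first phase adapts the forcing of trees in [5], and the asymmetry argument in Section 2.3 goes back to Erdős and Rényi [3].

### 1.1 Preliminaries and Notation

For a graph $G$ let $\nu_d(G)=d\,v_G-e_G$, and write $\nu=\nu_w$. The density restriction says that $\nu_d\ge0$ on all subgraphs. We constantly use
$$\nu_d(G\cup G')=\nu_d(G)+\nu_d(G')-\nu_d(G\cap G').$$
A graph $W$ is *tight* if $\nu(J)\ge\nu(W)$ for every nonempty $J\subseteq W$. Adding a tight graph to a graph that it meets does not increase $\nu$.

#### 1.1.1 Positions and ranks

Let $\lambda=5-2\sqrt6\approx0.101$ and $\gamma=1-\lambda$. Then $1=10\lambda-\lambda^2$.

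A *position* is an integer $t\ge0$. Its *height* $\eta(t)$ is the fractional part of $t\gamma$. A position $t\ge1$ has *sign* plus if $\eta(t)-\eta(t-1)=\gamma$, and minus if this difference is $-\lambda$. A position has *rank $j$* if its height is less than $\lambda^j$, so rank $j+1$ implies rank $j$. A *$j$-gap* is the interval between two consecutive positions of rank $j$.

Let $z_j$ be the least positive position of rank $j$, and put $z_{-1}=z_0=1$. For $t$ of rank $j$ define $\pi_j(t)$ by $\pi_0(t)=t$ and $\pi_j(t)=\pi_{j-1}(t^+)$, where $t^+$ is the first position of rank $j-1$ after $t$.

**Lemma 1.4.**

(a) *If $t$ has rank $j$, the next position of rank $j$ has height $\eta(t)+\lambda^j-\lambda^{j+1}$ if $t$ has rank $j+1$, and $\eta(t)-\lambda^{j+1}$ otherwise. A $(j+1)$-gap consists of nine $j$-gaps if its left end has rank $j+2$, and of ten otherwise.*

(b) *If $t$ has rank $j$, then $\eta(\pi_j(t))=\eta(t)+1-\lambda^j$, and $(t,\pi_j(t)]$ contains no position of rank $j$.*

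(c) *Let $t\le t'$. If $[t,t']$ contains no position of rank $j+1$, or if $t$ is its only position of rank $j$, then $1-\eta(t')+\eta(t)\ge\lambda^j$.*

*Proof.* Heights evolve by $x\mapsto x-\lambda \pmod 1$. A point $x<\lambda$ first returns to $[0,\lambda)$ at $x+\lambda-\lambda^2$ after nine steps if $x<\lambda^2$, and at $x-\lambda^2$ after ten steps otherwise. So the return map is the original map scaled by $\lambda$, and (a) follows by induction. Part (b) follows from (a) by induction.

In the first case of (c), decrease $j$ until $[t,t']$ contains a position of rank $j$. In both cases let $u_i$, for $i\le j$, be the last position of rank $i$ in $[t,t']$. By (a) we have $\eta(u_j)\le\eta(t)$ and $\eta(u_{i-1})\le\eta(u_i)+\lambda^{i-1}-\lambda^i$. Summing these and using $u_0=t'$ gives (c). ∎

#### 1.1.2 A query game

In a rooted tree we call the depth of a node its position, and use the above notions for nodes as well. Besides $u\le y$, we use the following relations on positive positions. Each holds if the stated condition holds for some $j\ge0$.

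- $\mathrm{Lab}(z,z')$: $z=z_j$ and $z'=z_{j-1}$.
- $\mathrm{First}_i(y,z)$, for $1\le i\le9$: $z=z_j$ and $y$ is the $i$-th positive position of rank $j$.
- $\mathrm{Step}_i(u,y,z)$, for $0\le i\le10$: $z=z_j$, $u$ has rank $j$, and $y$ is the $i$-th position of rank $j$ after $u$. For $i=0$ this means $y=u$.
- $\mathrm{Up}(u,z)$: $z=z_j$ and $u$ has rank $j+1$.
- $\mathrm{Down}(u,z)$: $z=z_j$ and $u$ has rank $j$ but not rank $j+1$.

A *statement* consists of between one and seven non-root nodes and a conjunction of these relations on them. It is *true* if the nodes lie on one path from the root and their positions satisfy the conjunction. Its *form* is obtained by replacing the nodes with variables.

An *inference* consists of at most five forms (the premises), one further form (the conclusion), and possibly a *step*. A step names a variable $y$ of the conclusion and a sign. It also names a parent $x$ for $y$, which is the root or a variable of a premise. Every variable of the conclusion other than $y$ must occur in a premise.

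The inference is *sound* if the following holds for every injective assignment of its variables in any rooted tree: if the premises are true and $y$ is a child of $x$, then the conclusion is true and $y$ has the named sign. Up to renaming there are finitely many sound inferences.

A *query* is a true statement, which Painter colors red or blue. Its *path* runs from the root to its deepest node. The *cost* of a collection of queries is their number minus the sum of $\eta(t)-\eta(t-1)$ over the non-root nodes on their paths, where $t$ is the position of the node. If a new path leaves the earlier ones at position $t$ and ends at position $t'$, the cost grows by
$$1-\eta(t')+\eta(t)>0. \tag{1}$$
A *conflict* is an instance of a sound inference whose premises are blue queries and whose conclusion is a red query.

Let $\psi$ be a true statement whose deepest node $x$ has rank $j$. To *probe $\psi$ at rank $j$*, Builder attaches a new path from $x$ to a node $y$ at position $\pi_j(x)$, and asks the query obtained by adding $y$ to the nodes of $\psi$. By Lemma 1.4(b) this costs $\lambda^j$ if $x$ lies on an earlier path. Put
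$$V=4\sum_{j\ge0}\lambda^j=4+\gamma/2 .$$

**Theorem 1.5.**

(a) *For every $k$ there is a query $\psi_k$, with a path of length at least $z_k$, with the following property. If $\psi_k$ is red, Builder can force a conflict with at most four probes at each of the ranks $k-1,\dots,0$.*

(b) *Suppose that more than $V/\lambda^2$ trees are given, each with finitely many red queries. Painter can select one tree and color all further queries in it online so that, whenever this tree contains a conflict, the total cost in all trees exceeds $V$. The trees may grow during the game.*

The proof is given in Section 3.

## 2 Proof of Main Theorem

Let $s$ be a sufficiently large integer, and set
$$D=\binom s2+5s+6,\qquad b=10s,\qquad h=\lceil 2.2D\rceil,$$
$$\xi=\frac{\gamma}{10+\gamma},\qquad \omega=1-\xi,\qquad w=D+\frac{\xi}{h}.$$
Then $w$ is irrational, $\xi<0.1$, and
$$10\xi=\gamma\omega,\qquad 11\xi-1=-\lambda\omega,\qquad V\omega=4+\xi .$$

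**The hub.** The *hub* $H$ has $h$ vertices, $D(h-1)$ edges and minimum degree at least $1.9D$. Thus $\nu(H)=D+\xi$. Every non-identity permutation of its vertices maps at least $b$ edges to non-edges. It has an independent set
$$S=\{p_0,q_0,q_1,\dots,q_s\}\cup I,$$
where $I$ is the disjoint union of sets $I_1,\dots,I_5$ of size $s$. Such a graph is constructed in Section 2.3.

The pairs $o_i=q_0q_i$ with $1\le i<s$ are the *options*. The *helpers* are the pairs inside $\{q_1,\dots,q_s\}$, the pairs $q_0q_s$ and $q_0p_0$, and the pairs $q_sg$ with $g\in I$.

**Bodies.** For each $1\le i<s$ we use a separate set of gadget types, called *$i$-bodies*. There are three types of *node bodies*, and one type of *query body* for each form of statement.

| type | vertices | pointers | extra edge | value |
|---|---|---|---|---|
| first | $10h$ | none | none | $\gamma\omega$ |
| plus | $10h$ | one of size 20 | none | $\gamma\omega$ |
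| minus | $11h$ | one of size 20 | one to $V(H)\setminus S$ | $-\lambda\omega$ |
| query | $h$ | one of size 100 per variable | the query edge | $-\omega$ |

The vertices of a body lie on a cycle. Each vertex *owns* edges to the next $2b$ vertices of the cycle, and $D-2b$ further edges. These further edges go to $V(H)\setminus S$, except for the pointer edges.

A *pointer* of size $m$ is a fixed matching from $m$ *out-vertices* of the body to the first $m$ of 100 designated *in-vertices* of a node body, its target. Different pointers use different out-vertices, and no out-vertex is an in-vertex. The *query edge* joins $q_0$ to a further designated vertex $p$, the *port*. A body also owns its extra edge. Its *value* is $w$ times its number of vertices minus its number of owned edges.

We choose the neighborhoods in the hub so that those of any two different vertices, of the same type or of different types, differ in at least $2b$ elements. Random choices achieve this.

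The word "body" by itself does not include the pointers or the query edge. Adding a body to the hub increases $\nu$ by a positive amount. This amount is at most $21$ for a node body and at most $701$ for a query body.

A query body has five *link sets* $\{pg:g\in I_a\}$, $1\le a\le5$. We also fix $5s-1$ of the pairs $p_0g$ with $g\in I$ and call them a link set. Members of link sets are *links*. An *assembly* consists of the hub, disjoint bodies, and some pointers, query edges, links, helpers and options. Each pointer has at most one target.

An *$i$-path* is a sequence of disjoint node $i$-bodies. It starts with a body of type first. For $t\ge2$, its $t$-th body has the sign of $t$ and points to the preceding body. A *complete query* consists of the hub, an $i$-path, and a query $i$-body with its query edge and pointers. The pointers must go to bodies of the path, including the last one, and the resulting statement must be true. The values are chosen so that a tree of complete queries of cost $c$ has
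$$\nu=\nu(H)-\omega c. \tag{2}$$

**The lists.** Let $B$ be $K_s$ with two of its vertices joined by an additional path with three edges. The list $\mathcal B$ consists of $K_{s+1}$, $B$ and the path with $9D$ edges. The list $\mathcal R$ consists of the following assemblies.

- **(R1)** The hub and one helper.
- **(R2)** The hub and two options.
- **(R3)** For each $i$ and each sound inference, the hub and $o_i$ together with:
  - a node $i$-body of any type for each variable;
  - a query $i$-body with its pointers for each premise and for the conclusion;
  - the query edge of the conclusion;
  - five link sets, one for each index $a$, distributed over the premises so that each receives at least one. If there is no premise, we use the link set of $p_0$ instead.

  If the inference has a step, we restrict the body of $y$. It has type first if $x$ is the root. Otherwise it has the named sign and points to the body of $x$.

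The theorem reduces to the following two lemmas.

**Lemma 2.1.** *For every $d>w$, Builder wins on a finite board under density restriction $d$.*

**Lemma 2.2.** *For every $\varepsilon>0$ there are a constant $C$ and a strategy with which Painter does not lose as long as every subgraph $J$ with at most $C$ vertices satisfies $e_J\le(w-\varepsilon)v_J$.*

*Proof of Theorem 1.3.* Lemma 2.1 and Theorem 1.1 give the upper bound in the first part. Given $\delta>0$, choose $\varepsilon$ with $1/(w-\varepsilon)<1/w+\delta$. By the first moment method, the hypothesis of Lemma 2.2 a.a.s. holds after $n^{2-1/w-\delta}$ rounds. This gives the lower bound.

The lemmas also prove the second part for $d\ne w$. A winning strategy for $d=w$ would create finitely many graphs, all of rational density. It would therefore also win for some $d<w$, which is impossible. ∎

We need two more lemmas, which are proved in Section 2.3. Let $J$ be a subgraph of an assembly. The *contribution* of a body is $w$ times its number of vertices in $J$, minus its number of owned edges in $J$. So $\nu(J)$ equals $\nu(J\cap H)$ plus all contributions, minus the number of links, helpers and options in $J$.

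A *branch* consists of the bodies of an $i$-path at positions $t+1,\dots,t'$, and a query body that points to the body at position $t'$. We allow $t=t'$, and require that all these positions have height at least $\eta(t)$.

**Lemma 2.3.** *Let $J$ be a subgraph of an assembly.*

(a) *If $v_J\ge2$ and $J$ has at most one hub vertex, then $\nu(J)\ge w+D/4$. If $J$ has at least two but not all hub vertices, then $\nu(J\cap H)\ge w+D/4$.*

(b) *A body with some but not all of its vertices in $J$ contributes at least $2b-1$.*

(c) *A branch contributes at least $-\omega(1-\eta(t')+\eta(t))$. It contributes at least $0$ unless $J$ contains all its vertices and its query edge.*

From now on, hubs and bodies on the board are labelled copies. Two of them are *equal* if their types and labellings agree.

**Lemma 2.4.** *Let each of $P$ and $P'$ consist of a hub and at most two disjoint bodies on it, and suppose that they share at least two vertices. Then one of the following holds.*

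1. *The hubs are equal, and any two of the bodies are equal or disjoint.*
2. *$\nu(P\cup P')\le w-b+3000$.*

### 2.1 Proof of Lemma 2.1

Choose $k$ with $(d-w)z_k\ge s$, and fix the strategy of Theorem 1.5(a). Let $G$ be the following assembly. For each $i$ it contains a complete query representing $\psi_k$. It also contains a separate branch, without its query edge, for every probe that the strategy can make in any play. These are branches by Lemma 1.4(b).

Let $J\subseteq G$ be nonempty. By Lemma 2.3 we have $\nu(J)\ge w$, unless $J$ contains all vertices of the branch of some $\psi_k$. In that case $\nu(J)\ge w-s$ and $v_J>z_k$. In both cases
$$\nu_d(J)=\nu(J)+(d-w)v_J\ge d. \tag{3}$$

*Phase 1.* We show by induction on $\ell$ that Builder can force a red $G$ or a blue path with $\ell$ edges. He creates $v_G$ disjoint boards, each with a blue path with $\ell-1$ edges, and plays $G$ on one endpoint from each. Either this copy is red or a blue path gets longer.

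The board is built from subgraphs of $G$ glued along single vertices in a tree-like way. By (3), all its nonempty subgraphs have $\nu_d\ge d$. Taking $\ell=9D$, we may assume that Builder obtains a red $G$. The rest of the board hangs from single vertices or is disjoint from this copy. So it cannot cause a violation of the density restriction later.

*Phase 2.* Builder plays all options. Two red options form a graph (R2). If all are blue, he plays the helpers inside $\{q_0,\dots,q_s\}$ and obtains a red (R1) or a blue $K_{s+1}$. So assume that exactly one option $o_i$ is red.

*Phase 3.* He forces a conflict among the $i$-bodies. Each probe is made by playing one query edge.

*Phase 4.* He plays the links of the graph (R3) that belongs to this conflict. If all are red, he has won. Otherwise some link $pg$ is blue, where $p$ is $p_0$ or the port of a blue query. He plays $gq_s$, the helpers inside $\{q_0,\dots,q_s\}\setminus\{q_i\}$, and also $q_0p_0$ if $p=p_0$. A red helper gives (R1). Otherwise the clique and the path $q_0pgq_s$ form a blue $B$.

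In every case he plays at most $\binom s2+5s+2=D-4$ options, helpers and links. Let $J$ be a subgraph of the final assembly. If it has at most one hub vertex, then $\nu(J)\ge0$ by Lemma 2.3(a). Otherwise $\nu(J\cap H)\ge D+\xi$, and the probes contribute at least $-V\omega$ in total. The branches of the $\psi_k$ are paid for by the term $(d-w)v_J$, as in (3). Hence
$$\nu_d(J)\ge D+\xi-(D-4)-V\omega=0. \qquad∎$$

### 2.2 Proof of Lemma 2.2

For every hub on the board, the red $i$-paths on it form a rooted tree $T_i$ under extension. The first time an option of an entirely red hub arrives, Painter applies Theorem 1.5(b) to $T_1,\dots,T_{s-1}$. The given red queries are the entirely red complete queries. She thereby *selects* an index $i$ for this hub.

Later, the query edge of a complete query in $T_i$ may arrive when all its other edges are red. She then submits this query to the strategy of Theorem 1.5(b). We call the answer the *advice*.

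Painter colors a new edge $e$ blue exactly if coloring it red would complete a red graph of one of the following kinds.

- **(A)** A member of $\mathcal R$.
- **(B)** A hub, a query body and one of its link sets, provided that the query edge of this body is not blue.
- **(C)** A hub and one option, unless $e$ is the selected option of this hub.
- **(D)** A complete query in the selected tree of a hub. If $e$ is its query edge, we also require that the advice is blue and that no link of its query body is blue.

We call such a graph a *witness* of $e$. In case (D) we add to the witness the option whose arrival caused the selection. So apart from $e$, a witness has at most one blue edge, and that edge is an option. The next lemma is proved in Section 2.3.

**Lemma 2.5.** *Every witness $W$ is tight and has $\nu(W)\le w-1/2$. Its nonempty subgraphs that miss a hub vertex have $\nu\ge w$.*

By Lemma 2.3(c), adding a complete query to a graph that contains its hub does not increase $\nu$.

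We record why only subgraphs of bounded size occur below. By hypothesis, $\nu(J)\ge\varepsilon v_J$ whenever $v_J\le C$. A hub with an $i$-path has $\nu\le w+2$. Growing the path one body at a time shows, for large $C$, that it has at most $(w+2)/\varepsilon$ vertices. The same argument bounds any union of complete queries on one hub. Every other graph we consider is a union of boundedly many such graphs and witnesses. So we may assume that all these graphs have $\nu>0$.

By rule (A) there is never a red member of $\mathcal R$. It remains to exclude the three blue graphs.

**Claim 2.6.** *There is no blue path with $9D$ edges.*

*Proof.* Let $e_1,e_2,\dots$ be the edges of such a path, with witnesses $W_1,W_2,\dots$. Start with $U=W_1$. In step $m$, if $W_{2m+1}$ meets $U$, add it and then the edge $e_{2m}$. Otherwise add $W_{2m}$ and then $W_{2m+1}$. No addition increases $\nu(U)$.

In the second case, $W_{2m}\cap U$ and $W_{2m}\cap W_{2m+1}$ are disjoint and nonempty. One of them misses a hub vertex of $W_{2m}$, so by Lemma 2.5 the value $\nu(U)$ drops by at least $1/2$. In the first case it drops by at least $1$, unless $e_{2m}$ is already present as the additional option of some witness.

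By Lemma 2.5, adding a witness whose option is new to $U$ also causes a drop of at least $1/2$. There are fewer than $2w$ drops in total. So there are fewer than $4w+1$ steps, a contradiction. ∎

Now suppose that $K$ is a blue copy of $K_{s+1}$ or $B$. We only consider hubs and bodies that have at most one blue edge.

**Claim 2.7.** *All witnesses of edges of $K$ have the same hub. Any two bodies on this hub are equal or disjoint. Every blue edge with both ends in this hub or its bodies has only witnesses on this hub.*

*Proof.* Let $P,P'$ be as in Lemma 2.4, where the hub of $P$ belongs to a witness of an edge of $K$. Add this witness to $P\cup P'$. Then add witnesses of the other edges of a spanning tree of $K$ through that edge, in a connected order. Finally add the remaining edges of $K$, of which there are at least $\binom s2-2s-8$. If the second alternative of Lemma 2.4 held, the result would have
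$$\nu\le w-b+3000-\binom s2+2s+8<0 .$$
So the first alternative always holds. This proves the last two assertions for any hub of such a witness.

Group the witnesses of the edges of $K$ by their hubs. The union of each group has $\nu<w$, and two different unions share at most one vertex. Suppose that there are $m\ge2$ groups. Since $K$ is $2$-connected, the incidence graph between groups and vertices is connected and contains a cycle. So the union of all groups has $\nu<mw-mw=0$, which is impossible. ∎

From now on everything takes place on this hub.

**Claim 2.8.** *The graph $K$ is a copy of $B$. Its clique lies in $\{q_0,\dots,q_s\}$, and its additional path is $q_0pgq_s$, where $g\in I$ and $p$ is $p_0$ or a port.*

*Proof.* The hub is red, since it lies in witnesses of different edges of $K$. No edge of $K$ belongs to a body. Indeed, a second edge of $K$ at the same vertex of that body would have a witness containing the first as a blue edge.

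Pointer edges form a bipartite graph between out-vertices and in-vertices. They are disjoint from all helpers, options, query edges and links. As $K$ is connected and not bipartite, it consists of edges of the latter four kinds.

Among these edges, all triangles lie in $\{q_0,\dots,q_s\}$. A port or $p_0$ is adjacent only to $q_0$ and to $I$. A vertex of $I$ is adjacent only to $q_s$, $p_0$ and ports. So a copy of $B$ has the stated form.

If $K=K_{s+1}$, all options are blue, including the selected one. Its witness can only be of type (R3), and so has at least $5s-1$ links. The hub, $K$, the premise bodies and these links have
$$\nu\le D+\xi-\binom{s+1}2+5\cdot701-5s+1<0 . \qquad∎$$

**Claim 2.9.** *The board contains a graph $\Pi$ of type (R3) in which the link $pg$ is blue and all other edges are red. Its option is the selected one. The body of each premise belongs to a complete query with blue advice. The body of the conclusion has no blue link.*

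*Proof.* The hub, the clique of $K$ and the edge $gq_s$ have $\nu=5s+5+\xi$. Therefore
$$\text{there are no } 6s-1 \text{ links at } p_0 \text{ and at most six query bodies.} \tag{4}$$
A link becomes blue only by rule (A) or (B), so the link set of a blue link is entirely present. Let $L$ be the link set containing $pg$.

No query edge is colored blue by rule (A). Its witness would have at least $5s-1$ red links, in link sets other than $L$, contradicting (4). So every blue query edge comes from rule (D).

If $p$ is a port, its query edge $pq_0$ is blue. By rule (D) it arrived before $pg$, so rule (B) did not apply to $pg$. The same is trivially true if $p=p_0$. Hence $pg$ has a witness $\Pi$ of type (R3).

Every premise of $\Pi$ whose port is not $p$ has a red link set. By rule (B) its query edge is blue. Thus all premises have blue query edges, and these come from blue advice. The option of $\Pi$ is red, so by rule (C) it is the selected one. Finally, a blue link at the conclusion would give a further full link set, contradicting (4). ∎

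Let $Z$ be any graph of bounded size made of the hub, bodies, pointers and query edges. Add to it the complete queries of the premises of $\Pi$, which does not increase $\nu$. Then add the clique of $K$, the edge $gq_s$, the option and the links of $\Pi$, and $q_0p_0$ if $\Pi$ has no premise. These are $D-4$ new edges. Hence
$$\nu(Z)-\nu(H)>-4-\xi=-V\omega . \tag{5}$$

This inequality makes the structure unambiguous. First, two red $i$-paths cannot meet again after their common initial segment. Otherwise take the first path, the second up to just before the meeting, and the next pointer of the second. This graph has $\nu-\nu(H)\le2-20$, contradicting (5). So the nodes of each $T_i$ correspond to distinct bodies.

For the same reason, the only pointer from a node of $T_i$ to another goes to its parent. Also, the query body of a complete query has no pointer to any other target. Such a pointer and its target would give $\nu-\nu(H)\le21-100$. In particular, (2) applies to any union of complete queries.

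It follows that the premises of $\Pi$ are exactly the statements that received blue advice. If the inference has a step, soundness shows that the body of $y$ has the correct type, so it is a child of $x$ in the selected tree. By soundness again, the conclusion is true. Its body thus belongs to an entirely red complete query.

If this query was completed before the selection, it is one of the given red queries. Otherwise rule (D) and Claim 2.9 show that its last edge was the query edge and that the advice was red. In both cases there is a conflict. By Theorem 1.5(b), the given and the submitted queries have total cost more than $V$. By (2), their union violates (5). This proves Lemma 2.2. ∎

### 2.3 Auxiliary Lemmas

*Existence of the hub.* Include each pair not inside $S$ independently, with the probability that makes the expected number of edges $D(h-1)$. This probability is $10/11+o(1)$. By Chernoff's bound, all degrees are at least $1.9D$ except with probability $e^{-\Omega(h)}$.

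Let a permutation $\pi$ move $m\ge2$ vertices. It moves at least $m(h-2)/2$ pairs, and $|S|=o(h)$. So we can choose $mh/10$ pairs $f$ such that all the pairs $f$ and $\pi f$ are distinct and not inside $S$. Each chosen $f$ is an edge mapped to a non-edge, independently, with probability at least $0.08$. Since $b=o(h)$, fewer than $b$ of these events occur with probability $e^{-\Omega(mh)}$.

There are at most $h^m$ such permutations, so the total failure probability is $e^{-\Omega(h)}$. The number of edges equals its mean with probability at least $h^{-2}$. Hence a suitable graph exists. ∎

*Proof of Lemma 2.3.* (a) If $J$ has at most one hub vertex, orient each edge away from its owner, and each link away from its port. Every vertex has outdegree at most $2b+2$, so $\nu(J)\ge(w-2b-2)v_J$.

Now let $J$ have $m$ hub vertices, where $2\le m<h$. If $m\le1.5D$, they span at most $0.75D(m-1)$ edges. Otherwise the remaining $h-m\le0.71D$ vertices meet at least $1.5D(h-m)$ edges. In both cases $J\cap H$ has at most $D(m-1)-D/4$ edges.

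(b) The edges inside a body form a power of a cycle, which is $4b$-regular and $4b$-edge-connected. So a nonempty proper subset of size $m$ owns at most $Dm-2b+1$ edges of $J$.

(c) Call a body *whole* if $J$ contains all its vertices. Split the whole node bodies of the branch into maximal runs. The values along a run sum to at least $-\omega$, and to at least $0$ if the run starts at position $t+1$. Any other run is preceded by a body that either contributes at least $2b-1$ or is absent from $J$. In the latter case the run lacks 20 pointer edges.

So the node bodies contribute at least $0$. They contribute at least $1$ if $J$ meets the last one but not all of them are whole. If all are whole, they contribute at least $\omega(\eta(t')-\eta(t))$.

The query body contributes at least $0$ unless it is whole and has all its owned edges. In that case it contributes $-\omega$, and $J$ meets the body at position $t'$. ∎

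*Proof of Lemma 2.4.* Both $P$ and $P'$ have $\nu\le w+1500$. Let $J=P\cap P'$. If $\nu(J)\ge w+b$, the second alternative holds.

Otherwise apply Lemma 2.3 to $J$ as a subgraph of $P$, where all contributions are nonnegative. We find that $J$ contains all hub vertices, contains each body wholly or not at all, and lacks fewer than $b$ edges of these parts. The same holds with respect to $P'$.

In $J$, hub vertices have degree at least $1.9D-b$ and body vertices have degree at most $D+2b+1$. So the two hubs have the same vertex set, and by the asymmetry of $H$ they are equal.

Deleting the hub from $J$ leaves the common bodies as components, by edge-connectivity. The two hub neighborhoods prescribed for a common vertex differ in fewer than $2b$ elements. So the vertex has the same type and label in $P$ and $P'$. ∎

*Proof of Lemma 2.5.* We first show that $\nu(J)\ge\nu(W)$ if $J\subseteq W$ contains all hub vertices. For (R1), (R2) and (C) this is clear, and for (D) it follows from Lemma 2.3(c).

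For (B) and (R3), we enlarge $J$ to $W$ without increasing $\nu$, always adding all edges of $W$ that become available.

1. Complete every partial body. It contributed at least $2b-1-5s$ even after subtracting its links, and now contributes at most $701$.
2. Add every missing body that carries links. This changes $\nu$ by at most $701-s$.
3. Add every missing target of a query body that is present. This changes $\nu$ by at most $21-100$.
4. If the conclusion is missing, add it, together with the body of $y$ if necessary. This changes $\nu$ by at most $\gamma\omega-\omega<0$.

Every witness contains a helper, an option, or a body with a link set. So what we have shown gives $\nu(W)\le\nu(H)-1\le w-1/2$.

Finally, let a nonempty $J\subseteq W$ miss a hub vertex. If it has at most one hub vertex, then $\nu(J)\ge w$ by Lemma 2.3(a). Otherwise, since $\nu(W)\ge\nu(H)-6s$,
$$\nu(J)=\nu(J\cap H)+\nu(J\cup H)-\nu(H)\ge w+D/4-6s\ge w . \qquad∎$$

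## 3 Proof of Theorem 1.5

*Proof of (b).* Painter selects a tree whose given queries have the least cost $c$. If $c=0$, this tree has no red query, and she always answers blue. If $c\ge\lambda^2$, the total cost already exceeds $V$.

Otherwise choose $k\ge1$ with $\lambda^{k+2}\le c<\lambda^{k+1}$. The given queries in all trees cost more than $V\lambda^k$. It therefore suffices to make Builder pay another
$$4\sum_{j<k}\lambda^j=V-V\lambda^k .$$

Painter maintains positions $1\le l<r$ with two properties:

- every red path ends at a position at least $r$;
- a red and a blue path never share a node at a position greater than $l$.

In a conflict, the parent of the last node of the red path is the root or lies on a blue path. So a conflict requires $r=l+1$.

A given query whose path ends at position $t'$ has $1-\eta(t')\le c$. By Lemma 1.4(c), $t'\ge z_{k+1}$. So Painter can start with the $k$-gap $[l,r]$ whose left end is $z_k$.

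She plays phases $j=k-1,\dots,0$. Phase $j$ starts with a $(j+1)$-gap. During the phase, $[l,r]$ is a union of $j$-gaps, and the phase ends when only one is left.

Consider a new query whose path leaves the earlier paths at position $t$ and ends at position $t'$. If it shares no node beyond position $l$ with a red path, she answers blue. If it shares such a node and $t'\ge r$, she answers red. In the remaining case $l<t\le t'<r$, and there are two possibilities.

- Suppose that $[t,t']$ contains a position $u$ of rank $j$. She keeps whichever of $[l,u]$ and $[u,r]$ has more $j$-gaps. She answers red if she keeps $[l,u]$ and blue otherwise. The two properties persist, because the nodes of the new path beyond position $u$ lie on no earlier path. By (1) and Lemma 1.4(c), the query costs at least $\lambda^j$.
- Otherwise $j\ge1$, and the query costs at least $\lambda^{j-1}\ge4\lambda^j$. She ends the phase by keeping one $j$-gap that is disjoint from $[t,t']$. She answers red if this gap lies to the left and blue if it lies to the right.

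A phase starts with at least nine gaps, so it takes at least four halvings to end it. Thus phase $j$ costs at least $4\lambda^j$, and no conflict occurs before phase $0$ has ended. ∎

*Proof of (a).* Fix a path of length $z_k$. Let $Z_j$ be its node at position $z_j$, for $-1\le j\le k$. For $J\ge j\ge0$ define
$$\Lambda_j=\mathrm{Lab}(Z_j,Z_{j-1}),\qquad A_{J,j}=\Lambda_j\wedge\mathrm{First}_1(Z_J,Z_J)\wedge Z_j\le Z_J .$$
Note that $A_{j,j}$ is equivalent to $\Lambda_j$. Let $\psi_k$ be the query that probes $\Lambda_k$ at rank $k$.

Every statement that we probe tacitly includes $x\le u$ for each of its nodes $x$, where $u$ is its deepest node. A statement is *confirmed* if a probe of it was colored blue. The blue query can then replace it as a premise. We say that a statement *follows* from others if it is obtained from them by a sound inference without a step.

A *$j$-base at $u$* is a pair $(\chi,\alpha)$ of confirmed statements such that, for some $J\ge j$, the statement $\mathrm{Step}_0(u,u,Z_J)$ follows from $\chi$ and $A_{J,j}$ follows from $\alpha$.

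A *state of rank $j$* has two ingredients. The first is a red query, made of a statement $\psi$ with deepest node $u_0$ and an added node $y$. The second is a node $u$ of rank $j$ on the path from $u_0$ to $y$, such that $y$ has position $\pi_j(u)$. We require one of the following.

- **(S1)** $u=u_0=Z_j$, and $\psi$ follows from $\Lambda_j$.
- **(S2)** $u=u_0$, and the last node $u^-$ of rank $j$ before $u$ has a $j$-base from which $\mathrm{Up}(u^-,Z_j)$ or $\mathrm{Down}(u^-,Z_j)$ follows. Moreover, $\psi$ follows from $\mathrm{Step}_1(u^-,u,Z_j)$, this base, and at most one more confirmed statement.
- **(S3)** $\psi$ follows from at most four confirmed statements, and $u$ has a $j$-base $(\chi,\alpha)$ such that $u_0\le u$ follows from $\chi$.

The game starts in a state (S1) of rank $k$. A state of rank $0$ has $y=u$ and contains a conflict:

- In (S1) the inference has no premise and a step from the root.
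- In (S2) it has a step from $u^-$ to $u$. The base implies that $Z_0$ has position $1$, and so it determines the sign of $u$.
- In (S3) it has no step, and its premises are the four confirmed statements and $\chi$.

It remains to pass from a state of rank $j+1$ to one of rank $j$ with four probes at rank $j$. Let $u'$ be the first node of rank $j$ after $u$ on the path to $y$. Then $y$ has position $\pi_j(u')$. In cases (S2) and (S3), let $(\chi,\alpha)$ be the given base and $J\ge j+1$ its index. We define a list of true statements.

*Case (S1).* Let $y_1=Z_j,\dots,y_9=u$ be the non-root nodes of rank $j$ up to $u$. Put $m=9$ and
$$\varphi_i=\Lambda_j\wedge\mathrm{First}_i(y_i,Z_j),\qquad \varphi'=\varphi_m\wedge\mathrm{Step}_1(u,u',Z_j).$$
The list is $\varphi_1,\dots,\varphi_m,\varphi'$.

*Case (S2).* Let $y_1,\dots,y_m=u$ be the nodes of rank $j$ after $u^-$ up to $u$, so that $m\in\{9,10\}$. Let $\tau$ be whichever of $\mathrm{Up}(u^-,Z_{j+1})$ and $\mathrm{Down}(u^-,Z_{j+1})$ follows from the base. Put
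$$\varphi_i=\Lambda_{j+1}\wedge\Lambda_j\wedge\tau\wedge\mathrm{Step}_i(u^-,y_i,Z_j),\qquad \varphi'=\varphi_m\wedge\mathrm{Step}_1(u,u',Z_j).$$
The list is $\Lambda_j,A_{J,j},\varphi_1,\dots,\varphi_m,\varphi'$.

*Case (S3).* Put
$$\varphi'=\Lambda_j\wedge(u_0\le u)\wedge\mathrm{Step}_1(u,u',Z_j).$$
The list is $\Lambda_j,A_{J,j},\varphi'$.

Each entry has at most six nodes, and its deepest node has rank $j$. By Lemma 1.4(a), $\mathrm{Down}(y_i,Z_j)$ follows from $\varphi_i$ for $i<m$, and $\mathrm{Up}(u,Z_j)$ follows from $\varphi_m$. Moreover, $\varphi_m$ implies $\Lambda_{j+1}$ in case (S1) and $\mathrm{Step}_1(u^-,u,Z_{j+1})$ in case (S2).

The list has at most 13 entries. So binary search with four probes finds a red first entry, a blue last entry, or a blue entry followed by a red one. Each outcome gives a state of rank $j$.

1. The first entry is red. This is a state (S1).
2. $\Lambda_j$ is blue and $A_{J,j}$ is red. The latter follows from $\alpha$ and $\Lambda_j$, and $(\alpha,\Lambda_j)$ is a $j$-base at $Z_J$. This is a state (S3).
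3. $A_{J,j}$ is blue and the next entry is red. Then $(\chi,A_{J,j})$ is a $j$-base at the node where the old base was. Since $J>j$, it implies $\mathrm{Up}$ for this node and $Z_j$. This is a state (S2), with $\alpha$ as the additional confirmed statement.
4. Some $\varphi_i$ is blue and the next entry is red. This is a state (S2) with base $(\varphi_i,\varphi_i)$.
5. $\varphi'$ is blue. We keep the old red query and replace $u$ by $u'$. The pair $(\varphi',\varphi')$ is a $j$-base at $u'$, and $u_0\le u'$ follows from $\varphi'$. In cases (S1) and (S2), the statement $\psi$ now follows from $\varphi'$ and at most three other confirmed statements. In case (S3) it still follows from the same four. This is a state (S3).

After the ranks $k-1,\dots,0$, Builder has reached a conflict. ∎
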